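\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill$\blacksquare$\bigskip}

\begin{document}

\title{A logarithmic lower bound for ordinal MMS allocations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When indivisible goods are divided among $n$ agents with additive valuations, it may be impossible to give every agent her maximin share (MMS). We ask how many agents may have to fall short. Feige and Grinberg [2026] proved that all but $O(\log^2 n)$ agents can get their MMS. We construct instances in which every allocation leaves $\Omega(\log n)$ agents below their MMS. Consequently, 1-out-of-$(n+1)$ MMS allocations need not exist, and neither do 1-out-of-$(n+c\log n)$ MMS allocations, for some constant $c>0$.

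Our instances have polynomially bounded integer values, and their items come in three size classes. For any fixed number of size classes, we show that the logarithmic bound is tight. We also prove a logarithmic lower bound for chores.
\end{abstract}

\section{Introduction}

A set of $m$ indivisible goods is to be divided among $n$ agents, each with a nonnegative additive valuation. The {\em 1-out-of-$d$ maximin share} of agent $i$, written $MMS_i(d)$, is the value that she secures if she splits the goods into $d$ bundles and is left with the worst one. Her {\em maximin share} (MMS) is $MMS_i(n)$.

Kurokawa, Procaccia and Wang~\cite{KPW18} discovered that sometimes no allocation gives all agents their MMS. Feige, Sapir and Tauber~\cite{FST21} asked {\em by how much} an agent may have to fall short. They gave an example with a gap of $\frac{1}{40}$, and asked whether the worst gap vanishes as $n$ grows. It is now known that it does~\cite{FG26b,LLTWZ26}.

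We study the other measure of a negative example, namely {\em how many} agents have to fall short. This is the question behind {\em ordinal} approximation, in which every agent is promised her full $MMS_i(d)$ for some $d>n$. The choice $d=n+1$ goes back to Budish~\cite{Budish11}, and whether it is always feasible for additive valuations has been asked repeatedly (see~\cite{EG26b} for the history). Feige and Grinberg~\cite{FG26a} showed that $d=n+O(\log^2 n)$ is feasible. We show that a logarithmic term cannot be avoided.

\subsection{Our results}

Let $Short(n)$ be the largest $k$ for which some instance with $n$ additive agents has the property that every allocation leaves at least $k$ agents below their MMS. By~\cite{KPW18,FG26a}, we have $1\le Short(n)\le O(\log^2 n)$ for $n\ge3$.

\begin{theorem}
\label{thm:main}
There is a constant $c>0$ such that for every sufficiently large $n$, there is an instance with $n$ agents in which every allocation gives more than $c\log n$ agents less than their MMS. That is,
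$$Short(n)=\Omega(\log n).$$
The instance has $O(n^{1.02})$ items, and its values are integers bounded by a polynomial in $n$.
\end{theorem}

Applying Theorem~\ref{thm:main} with $n+\lfloor c\log n\rfloor$ agents, and keeping any $n$ of them, gives the following.

\begin{corollary}
\label{cor:ordinal}
For every sufficiently large $n$, there is an instance with $n$ agents in which no allocation gives every agent $i$ a value of at least $MMS_i(n+\lfloor c\log n\rfloor)$. In particular, 1-out-of-$(n+1)$ MMS allocations need not exist.
\end{corollary}

Thus the number of extra bundles needed in the worst case is $(\log n)^{\Theta(1)}$. For general instances we do not close the gap between $\log n$ and $\log^2 n$. We do close it for a family that contains our example. An instance has $\lambda$ {\em size classes} if its items can be partitioned into $\lambda$ classes so that $v_i(e)\le 2v_i(e')$ for every agent $i$ and every two items $e,e'$ of the same class. The instances of Theorem~\ref{thm:main} have three size classes.

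\begin{theorem}
\label{thm:tight}
For every $\lambda$ there is a constant $C$ such that the following holds for all sufficiently large $n$. Every instance with $n$ agents and $\lambda$ size classes has an allocation that gives every agent $i$ at least $MMS_i(n+\lceil C\log n\rceil)$. Hence for every fixed $\lambda\ge3$, the number of extra bundles needed is $\Theta(\log n)$.
\end{theorem}

For chores, the share is relaxed by using fewer bundles than there are agents. The same items, with different numbers attached to them, give a lower bound in this setting too. Chores appear only in the next theorem and in Section~\ref{sec:chores}.

\begin{theorem}
\label{thm:chores}
There is a constant $c>0$ such that for every sufficiently large $n$, there is an instance with $n$ agents and additive costs in which every allocation of the chores gives some agent $i$ a cost above $MMS_i(n-\lfloor c\log n\rfloor)$.
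\end{theorem}

The logarithm comes from the three permutations of Newman, Neiman and Nikolov~\cite{NNN12}, which have logarithmic discrepancy. There are two obstacles to using them. An additive agent accepts many bundles besides the intended ones. Moreover, every agent must have a perfect partition of her own, so no obstruction can be visible to a single agent. We overcome both by using polynomially many types of agents. The number of agents of each type forces the allocation to imitate an even mixture of the partitions of all types. In this mixture, certain bundles appear about half a time each.

\subsection{Related work}

For multiplicative approximation, a $\frac79$ fraction of the MMS can always be guaranteed~\cite{HZ25}, and more than $\frac{20}{21}$ cannot~\cite{EG26a}. For large $n$, the gap of $\frac{1}{n^4}$ from~\cite{FST21} was improved to $\Omega(1/\log^2 n)$~\cite{EG26a} and then to $\Omega(1/\log n)$~\cite{FG26c}. These negative results assert that at least one agent falls short. From~\cite{KPW18,FST21} we take the idea of combining a common valuation, which restricts the possible partitions, with small perturbations that depend on the agent.

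For ordinal approximation, the number $d$ of bundles known to suffice went from $2n-2$~\cite{AS22} to about $\frac{3n}{2}$~\cite{HS21,HSS22}, to $4\lceil n/3\rceil$~\cite{AGST24}, to $n+O(\sqrt{n\log n})$~\cite{EG26b}, and to $n+O(\log^2 n)$~\cite{FG26a}. For four agents, $d=5$ suffices~\cite{Sch26}. Counting the agents that get their MMS was proposed in~\cite{HS21}. Our proof of Theorem~\ref{thm:tight} is a variant of the iterated rounding of~\cite{KK82,FG26a}.

Three permutations have been used before in bin packing~\cite{EPR13,NNN12}. There they give a logarithmic lower bound only for algorithms that are confined to the bundles of a given fractional solution. The additive integrality gap of bin packing is $O(\log n)$~\cite{HR17}. It was recently shown to be unbounded~\cite{OAI26}, and to be $\Omega(\log^* n)$~\cite{DA26}. Those examples have a single size function. They are not themselves negative examples for the MMS, since identical agents can always get their MMS.

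\subsection{Preliminaries}

Let $M$ be the set of items. A {\em bundle} is a subset of $M$, and an {\em allocation} assigns disjoint bundles to the agents. Every function on items is extended additively to bundles.

\begin{definition}
For a positive integer $d$,
$$MMS_i(d)=\max_{(B_1,\ldots,B_d)}\ \min_j\ v_i(B_j),$$
where the maximum ranges over partitions of $M$ into $d$ bundles.
\end{definition}

The proof of Theorem~\ref{thm:tight} uses the reduction of Bouveret and Lema\^itre~\cite{BL16}, applied to each size class separately.

\begin{proposition}[\cite{BL16}]
\label{pro:order}
Fix an order on a set of items, and let each agent permute her values for these items so that they are nonincreasing in this order. For every allocation of the set under the permuted values, there is an allocation under the original values in which every agent gets at least as much.
\end{proposition}

We now describe the three permutations. Let $A=\{0,1,2\}^\ell$ and $\tau=|A|=3^\ell$. For $c\in\{0,1,2\}$, the {\em $c$-rank} of $a\in A$ is
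$$\rho_c(a)=\sum_{i=1}^{\ell}\Big(\big((a_i+c)\bmod 3\big)-1\Big)3^{\ell-i}.$$
Each $\rho_c$ is injective, $|\rho_c(a)|<\tau$, and
\begin{equation}
\label{eq:zero}
\rho_0(a)+\rho_1(a)+\rho_2(a)=0 .
\end{equation}
A {\em $c$-prefix} is a possibly empty set of the form $\{a:\rho_c(a)\le t\}$. The next lemma is a form of the theorem of~\cite{NNN12}. We include its short proof.

\begin{lemma}
\label{lem:NNN}
Let $z$ assign an odd integer to every element of $A$, and let $\Delta=z(A)$. There are a $0$-prefix $I_0$, a $1$-prefix $I_1$ and a $2$-prefix $I_2$ with
$$z(I_0)+z(I_1)+z(I_2)\ge \ell+2+\Delta+\min(\Delta,0).$$
\end{lemma}

\begin{proof}
We use induction on $\ell$. For $\ell=0$, take all three prefixes to be $A$ if $\Delta>0$, and empty if $\Delta<0$.

For $\ell\ge1$, split $A$ into three blocks according to the first letter. Their sums $\Delta_0,\Delta_1,\Delta_2$ are odd, and we read their indices modulo~3. In one of the three orders, block $i$ comes first. In another it is preceded by block $i-1$ alone, and in the third it is preceded by both other blocks. Apply the induction hypothesis inside block $i$, and add the preceding blocks to each prefix. The resulting total is at least
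$$\ell+1+\Delta_i+\min(\Delta_i,0)+2\Delta_{i-1}+\Delta_{i+1}=\ell+1+\Delta+\big[\Delta_{i-1}+\min(\Delta_i,0)\big].$$
If two block sums are positive, choose $i$ with $\Delta_{i-1},\Delta_i>0$. Then the bracket is at least~1. Otherwise, choose $i$ with $\Delta_i,\Delta_{i+1}<0$. Then the bracket is $\Delta-\Delta_{i+1}\ge\Delta+1$. In both cases it is at least $1+\min(\Delta,0)$.
\end{proof}

Finally, we need numbers that decrease slowly and have no short linear relations. Throughout, $\theta=\frac{19}{20}$. Note that $\theta^{-6}<\sqrt2$.

\begin{lemma}
\label{lem:theta}
There is a constant $0<\gamma\le1$ with the following property. Let $p$ be an integer polynomial whose coefficients have absolute values summing to at most~18. If its coefficient of degree $r$ is nonzero, then $|p(\theta)|\ge\gamma\theta^r$.
\end{lemma}

\begin{proof}
After dividing by the lowest power that occurs, it suffices to consider $r=0$. Suppose that $p_1,p_2,\ldots$ are such polynomials, with nonzero constant terms, and that $p_i(\theta)\to0$. Pass to a subsequence along which every coefficient is eventually constant. The limiting coefficients are integers whose absolute values sum to at most~18, so they define a nonzero polynomial $p$. Once $p_i$ agrees with $p$ below degree $N$, we have $|p_i(\theta)-p(\theta)|\le36\theta^N$. Hence $p(\theta)=0$. By the rational root theorem, 20 divides the leading coefficient of $p$, which is impossible.
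\end{proof}

\section{An instance in which $\Omega(\log n)$ agents fall short}
\label{sec:main}

This section proves Theorem~\ref{thm:main}. Given a large integer $d$, we construct a set of items and one valuation for every {\em type} $a\in A$. Every type will be able to split the items into $d$ bundles of equal value. All constants hidden in asymptotic notation in this section are absolute.

The items are {\em frames}, {\em parts} and {\em coins}. There are $d$ frames, and each has a {\em recipe} that lists what is needed to complete it to a bundle. The construction works in three steps.
\begin{enumerate}
\item Almost all frames are {\em wallets}, and an agent completes a wallet with coins that carry her own type as a label. The remaining coins are stored in {\em purses}, each of which needs a matching {\em key}. So the number of agents of a type limits the number of its keys that are left free.
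\item Free keys are used in {\em gear} frames of level $h$. A chain of gears, of levels $h,h-1,\ldots,0$, halves this limit $h$ times, until it is about $\frac12$ per type. The chain also shrinks the large error of the first step.
\item At level~0, the limit holds on every prefix of each of the three permutations, up to an error proportional to the number of agents that fall short. The number of bundles held by a type is an integer, so Lemma~\ref{lem:NNN} shows that this error is $\Omega(\ell)$.
\end{enumerate}

\subsection{The items}
\label{sec:items}

For a positive integer $\ell$, let
$$\tau=3^\ell,\qquad h=100\ell,\qquad T_j=2^j\cdot\frac{\tau+1}{2}\quad(0\le j\le h).$$
Choose $\ell$ as large as possible subject to $(\tau^2+8\tau)T_h\le d$. Then $\ell=\Theta(\log d)$ and $d=O(\tau^2T_h)$. One more integer parameter, $\Gamma$, is fixed below.

Every part and every coin has a {\em label} $b\in A$. For every label $b$ there are the following items.
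\begin{itemize}
\item For $0\le j<h$ and $c\in\{0,1,2\}$, there are $T_{j+1}$ parts of {\em role} $X_{j,c}$ and $T_{j+1}$ parts of role $Y_{j,c}$. The {\em rank} of each of these parts is $\rho_c(b)$.
\item For each {\em sign} $s\in\{+1,-1\}$, there are $T_h$ parts of role {\em key}, called $(b,s)$-keys.
\item For each sign $s$, there are $\Gamma T_h$ coins, called $(b,s)$-coins.
\end{itemize}
We number the roles. The key role has number~0, role $X_{j,c}$ has number $6j+c+1$, and role $Y_{j,c}$ has number $6j+c+4$.

The frames are listed in the following table. A recipe specifies roles of parts and a number of coins. It says nothing about labels or signs.

\begin{center}
\begin{tabular}{l|c|c|l}
frame & level & copies & recipe\\ \hline
pair $(j,c)$, for $0\le j<h$ & $j$ & $(\tau-1)T_{j+1}$ & one $X_{j,c}$ and one $Y_{j,c}$\\
gear $0$ & $0$ & $T_0$ & two $X_{0,c}$ for each $c$\\
gear $j$, for $0<j<h$ & $j$ & $T_j$ & two $X_{j,c}$ and one $Y_{j-1,c}$ for each $c$\\
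gear $h$ & $h$ & $T_h$ & one $Y_{h-1,c}$ for each $c$, and two keys\\
purse & $h$ & $2(\tau-1)T_h$ & one key and $\Gamma$ coins\\
wallet & $h$ & $\Gamma T_h$ & two coins\\
blank & $h$ & fewer than $T_h$ & nothing
\end{tabular}
\end{center}

No recipe has more than nine parts. The pair, gear and purse frames number at most $(8\tau-6)T_h$. Choose $\Gamma$ and the number of blanks so that there are exactly $d$ frames. Then
\begin{equation}
\label{eq:params}
\tau^2\le\Gamma=O(\tau^2)\qquad\mbox{and}\qquad d\le(\Gamma+8\tau-5)T_h .
\end{equation}

The {\em standard partition} of type $a$ has one bundle for each frame.
\begin{itemize}
\item Every gear frame gets the parts in its recipe, all with label $a$. At level $h$, the two keys have opposite signs.
\item Every wallet gets an $(a,+1)$-coin and an $(a,-1)$-coin.
\item Every pair frame gets the two parts in its recipe, with a common label $b\ne a$.
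\item Every purse gets a $(b,s)$-key and $\Gamma$ of the $(b,s)$-coins, for some $b\ne a$ and some $s$.
\item Every blank stays alone.
\end{itemize}
Since $2T_j=T_{j+1}$, the first two rules use exactly the items of label $a$. The next two rules can be carried out so as to use exactly the items of the other $\tau-1$ labels. In particular, there are at most $9d$ parts. There are at most $2\tau d$ coins, and $d\ge2^{100\ell}$, so the number of items is $O(d^{1.02})$.

\subsection{A counting lemma}

Before defining values, we describe the bundles that the values will enforce, and show that there cannot be too many of them.

\begin{definition}
\label{def:proper}
A bundle {\em matches} if it contains exactly one frame, and the roles of its parts are exactly those in the recipe, with multiplicities. A matching bundle held by an agent of type $a$ is {\em proper} if the following hold.
\begin{enumerate}
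\item If the frame is a pair frame, then the rank of the $X$-part is at most the rank of the $Y$-part.
\item If the frame is a gear frame, then every part of a role $X_{j,c}$ has rank at most $\rho_c(a)$, and every part of a role $Y_{j,c}$ has rank at least $\rho_c(a)$.
\end{enumerate}
A proper bundle is {\em perfect} if it has the number of coins given in the recipe, and the following hold.
\begin{enumerate}
\setcounter{enumi}{2}
\item In a purse, all coins have the label and sign of the key.
\item The two coins of a wallet, and the two keys of a gear frame of level $h$, have label $a$ and opposite signs.
\end{enumerate}
\end{definition}

Fix an allocation. For $j<h$, let $e_j$ be the number of frames of level $j$ that are not in proper bundles. Let $e_h$ be the number of frames, of any level, that are not in perfect bundles. The {\em error} of the allocation is
$$E=\sum_{j=0}^h2^{-j}e_j .$$

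\begin{lemma}
\label{lem:count}
If there are at most $\frac d\tau+2$ agents of each type, then every allocation satisfies $\ell\le19E+34$.
\end{lemma}

\begin{proof}
For $I\subseteq A$, let $n(I)$ be the number of agents with type in $I$. For $j<h$, let $s_j(I)$ be the number of these agents that hold a proper bundle with a gear frame of level $j$. Define $s_h(I)$ in the same way, counting only perfect bundles. Fix $c$ and a $c$-prefix $I$.

{\em Level $h$.} For a type $a$, let $\kappa_a$ be the number of perfect purse bundles with an $(a,+1)$-key. Counting $(a,+1)$-keys gives $s_h(\{a\})\le T_h-\kappa_a$. Exactly $\Gamma(T_h-\kappa_a)$ of the $(a,+1)$-coins lie outside perfect purse bundles. At most $n(\{a\})$ of them lie in perfect wallet bundles, and the others lie in no perfect bundle. The total number of coins equals the total number required by the recipes. So at most $\Gamma e_h$ coins lie in no perfect bundle. Summing over $a\in I$, we get
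\begin{equation}
\label{eq:top}
s_h(I)\le\frac{n(I)}{\Gamma}+e_h .
\end{equation}

{\em From level $j+1$ to level $j$.} Mark the parts of role $X_{j,c}$ with label in $I$, and the parts of role $Y_{j,c}$ with label outside $I$. There are $\tau T_{j+1}$ marked parts. As $I$ is a $c$-prefix, Definition~\ref{def:proper} has three consequences.
\begin{itemize}
\item A proper bundle with a pair frame $(j,c)$ contains at least one marked part.
\item A proper bundle with gear frame $j$, held by a type in $I$, contains two marked parts.
\item A proper bundle with gear frame $j+1$, held by a type outside $I$, contains one marked part.
\end{itemize}
Therefore
$$\big((\tau-1)T_{j+1}-e_j\big)+2s_j(I)+\big(T_{j+1}-e_{j+1}-s_{j+1}(I)\big)\le\tau T_{j+1},$$
which simplifies to $2s_j(I)\le s_{j+1}(I)+e_j+e_{j+1}$. Combining these $h$ inequalities with~(\ref{eq:top}) gives
$$s_0(I)\le2^{-h}s_h(I)+\frac32E\le\frac{n(I)}{2^h\Gamma}+\frac52E .$$
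By~(\ref{eq:params}), we have $n(I)\le\frac{|I|}{\tau}d+2\tau\le\frac{|I|}{\tau}\Gamma T_h+8\tau T_h$. Hence
$$\frac{n(I)}{2^h\Gamma}\le\frac{|I|(\tau+1)}{2\tau}+\frac{4\tau(\tau+1)}{\Gamma}\le\frac{|I|}{2}+6 .$$

{\em Level $0$.} Let $z(a)=2s_0(\{a\})-1$, which is an odd integer. We have shown that $z(I)\le12+5E$ for every prefix $I$ of each of the three orders. Also, $\Delta=z(A)\ge2(T_0-e_0)-\tau\ge-2E$. Lemma~\ref{lem:NNN} now gives $\ell+2-4E\le3(12+5E)$, as required.
\end{proof}

\subsection{The valuation functions}
\label{sec:values}

The valuation of type $a$ is built from ten additive {\em features}. A feature is zero on every item for which no value is specified.
\begin{itemize}
\item $\phi_1$ is 1 on frames.
\item $\phi_2$ is 1 on parts. On a frame, it is minus the number of parts in the recipe.
\item $\phi_3$ is $\theta^r$ on a part whose role has number $r$. On a frame, it is minus the sum of these values over the recipe.
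\item $\phi_4$ is 1 on pair frames. It is $-1$ on parts of role $X_{j,c}$ with rank above $\rho_c(a)$, and on parts of role $Y_{j,c}$ with rank below $\rho_c(a)$.
\item $\phi_5$ is the rank on $Y$-parts, and minus the rank on $X$-parts.
\item $\phi_6$ is 1 on coins. On a frame, it is minus the number of coins in the recipe.
\item For $t=0,1,2$, the feature $\phi_{7+t}$ is $s\rho_0(b)^t$ on $(b,s)$-coins, and $-\Gamma s\rho_0(b)^t$ on $(b,s)$-keys. (Here $0^0=1$.)
\item $\phi_{10}$ is 1 on keys and coins of label $a$. It is $-2$ on wallets and on gear frames of level $h$.
\end{itemize}
Only $\phi_4$ and $\phi_{10}$ depend on $a$. The features $\phi_8$ and $\phi_9$ use strict convexity to force equality of labels, as in Behrend's construction~\cite{Behrend46}.

\begin{proposition}
\label{pro:standard}
On every bundle of the standard partition of type $a$, her features satisfy $\phi_1=1$ and $\phi_2=\cdots=\phi_{10}=0$. In particular, $\phi_i(M)=0$ for all $i\ge2$.
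\end{proposition}

\begin{proof}
For $\phi_1,\phi_2,\phi_3,\phi_6$ this holds because the bundle follows its recipe. In a pair bundle, the two parts have the same rank, which differs from $\rho_c(a)$. So $\phi_5=0$, and exactly one part contributes $-1$ to $\phi_4$, cancelling the frame. In a gear bundle, no item contributes to $\phi_4$, and $\phi_5=0$ by~(\ref{eq:zero}). The features $\phi_7,\phi_8,\phi_9$ cancel between the key and the coins of a purse, and between the two signs in a wallet or in gear $h$. Finally, keys and coins of label $a$ occur only in wallets and in gear $h$, two in each bundle.
\end{proof}

All features are integer multiples of $20^{-6h}$. Let $W=1+\max_a\sum_i\sum_{e\in M}|\phi_i(e)|$ and $K=\lceil10\cdot20^{6h}W\rceil$. The valuation of type $a$ is
$$v_a=\sum_{i=1}^{10}K^{10-i}\phi_i .$$
Frames, parts and coins have values within ten percent of $K^9$, $K^8$ and $K^4$, respectively. So all values are positive, and there are three size classes. After scaling by $20^{6h}$, the values are integers bounded by a polynomial in $d$.

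By Proposition~\ref{pro:standard}, the 1-out-of-$d$ share of every type is exactly $K^9$. Call a bundle $S$ {\em acceptable} to type $a$ if $v_a(S)\ge K^9$. By the choice of $K$, this happens exactly when the vector
$$\big(\phi_1(S)-1,\ \phi_2(S),\ \ldots,\ \phi_{10}(S)\big)$$
is lexicographically nonnegative, meaning that it is zero or that its first nonzero entry is positive.

The next lemma translates conditions on features into the terms of Definition~\ref{def:proper}.

\begin{lemma}
\label{lem:features}
Let $S$ be a bundle that is held by an agent of type $a$ and contains exactly one frame, of level $j$.
\begin{enumerate}
\item If $\phi_2(S)=0$ and $S$ does not match, then $|\phi_3(S)|\ge\gamma\theta^{6j+6}$.
\item If $S$ matches and $(\phi_4(S),\phi_5(S))$ is lexicographically nonnegative, then $S$ is proper and $\phi_5(S)\ge0$.
\item If $S$ is proper, $\phi_6(S)=\cdots=\phi_9(S)=0$ and $\phi_{10}(S)\ge0$, then $S$ is perfect.
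\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $\phi_3(S)=p(\theta)$, where the coefficient of degree $r$ in $p$ is the number of parts of role $r$ in $S$, minus their number in the recipe. Both $S$ and the recipe have the same number of parts, at most nine. So the absolute values of the coefficients sum to at most~18, and some role of the recipe has a negative coefficient. That role has number at most $6j+6$, and Lemma~\ref{lem:theta} applies.

(2) Suppose that the frame is a pair frame $(j,c)$, and that the $X$-part has larger rank than the $Y$-part. Then the former rank is above $\rho_c(a)$, or the latter is below it. So $\phi_4(S)\le0$ and $\phi_5(S)<0$, contrary to the assumption. Hence $S$ is proper, and $\phi_5(S)\ge0$. If the frame is a gear frame, then no item of $S$ has positive $\phi_4$, so none has negative $\phi_4$. This says that $S$ is proper, and then $\phi_5(S)\ge0$ by~(\ref{eq:zero}). For the other frames, $S$ is proper and $\phi_5(S)=0$ because $S$ matches.

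(3) As $\phi_6(S)=0$, the number of coins is correct. Consider a purse with a $(b,s)$-key. Since $\phi_7(S)=0$, all $\Gamma$ coins have sign $s$. Since $\phi_8(S)=\phi_9(S)=0$, their labels $b_1,\ldots,b_\Gamma$ satisfy $\sum_i(\rho_0(b_i)-\rho_0(b))^2=0$. So all these labels equal $b$. In a wallet or in gear $h$, the condition $\phi_7(S)=0$ makes the two signs opposite, and $\phi_{10}(S)\ge0$ makes both labels equal to $a$.
\end{proof}

\subsection{Bounding the error}

\begin{lemma}
\label{lem:error}
If at least $d-k$ agents hold acceptable bundles, then $E=O(k)$.
\end{lemma}

\begin{proof}
We start with the acceptable bundles and discard bundles in stages. For the current family $F$, let $R(F)$ be the set of items in no bundle of $F$, and let $u(F)$ be the number of frames in $R(F)$. For $i\in\{2,3,5,6,7,8,9\}$, the feature $\phi_i$ is common to all types and $\phi_i(M)=0$. Hence
\begin{equation}
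\label{eq:balance}
\sum_{S\in F}\phi_i(S)=-\phi_i(R(F)).
\end{equation}

{\em Frames.} Every acceptable bundle contains a frame, and there are $d$ frames. So at most $k$ acceptable bundles contain more than one. The family $F_1$ of acceptable bundles with exactly one frame has $u(F_1)\le2k$.

{\em Number of parts.} We have $\phi_2\ge0$ on $F_1$. So for every $F\subseteq F_1$, equation~(\ref{eq:balance}) gives $\phi_2(R(F))\le0$, and thus $R(F)$ has at most $9u(F)$ parts. Equation~(\ref{eq:balance}) also shows that at most $18k$ bundles of $F_1$ have $\phi_2>0$. Discarding them leaves a family $F_2$ with $u(F_2)\le20k$.

{\em Roles.} We have $\phi_3\ge0$ on $F_2$. Only frames have negative $\phi_3$, and it is at least $-9$ on each. So the sum of $\phi_3$ over $F_2$ is at most $180k$. By Lemma~\ref{lem:features}(1), at most $180k/(\gamma\theta^{6j+6})=O(k2^{j/2})$ bundles of $F_2$ have a frame of level $j$ and do not match. Let $F_3$ consist of the matching bundles of $F_2$. They have $\phi_3=0$, so they are proper by Lemma~\ref{lem:features}(2). We conclude that
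\begin{equation}
\label{eq:ej}
e_j=O(k2^{j/2})\quad\mbox{for }j<h,\qquad\mbox{and}\qquad u(F_3)=O(k2^{h/2}).
\end{equation}

{\em Ranks.} By Lemma~\ref{lem:features}(2), we have $\phi_5\ge0$ on $F_3$. This feature is integer valued, and $|\phi_5(R(F_3))|\le9\tau u(F_3)$. Discarding the bundles with $\phi_5>0$ therefore leaves a family $F_5$ with $u(F_5)=O(k\tau2^{h/2})$.

{\em Coins.} On every bundle of $F_5$, the vector $(\phi_6,\ldots,\phi_{10})$ is lexicographically nonnegative. If $\phi_4=0$, this follows from acceptability. If $\phi_4>0$, the frame is a pair frame. Then either the bundle contains a coin and $\phi_6>0$, or the whole vector is zero.

In particular, $\phi_6\ge0$ on $F_5$. So for every $F\subseteq F_5$, the set $R(F)$ has at most $\Gamma u(F)$ coins. It has at most $9u(F)$ keys, and hence $|\phi_i(R(F))|\le10\Gamma\tau^2u(F)$ for $6\le i\le9$. For $i=6,7,8,9$ in turn, let $F_i$ consist of the bundles of $F_{i-1}$ with $\phi_i=0$. On $F_{i-1}$ the feature $\phi_i$ is a nonnegative integer. So~(\ref{eq:balance}) gives $u(F_i)\le(1+10\Gamma\tau^2)u(F_{i-1})$.

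All bundles of $F_9$ are perfect, by Lemma~\ref{lem:features}(3). As $\Gamma=O(\tau^2)$ and $\tau^{17}\le2^{h/2}$, we get
$$e_h\le u(F_9)=O(k\tau^{17}2^{h/2})=O(k2^h).$$
Together with~(\ref{eq:ej}), this gives $E=O(k)$.
\end{proof}

We can now prove Theorem~\ref{thm:main}.

\medskip
\begin{proof}
Take $d=n$, and divide the $n$ agents among the $\tau$ types as evenly as possible. An agent gets her MMS exactly when her bundle is acceptable. If $k$ agents fall short in some allocation, then Lemmas~\ref{lem:count} and~\ref{lem:error} give $\ell\le O(k)+34$. Since $\ell=\Theta(\log n)$, it follows that $k=\Omega(\log n)$ for large $n$. The bounds on the number of items and on the values were noted in Sections~\ref{sec:items} and~\ref{sec:values}.
\end{proof}

\section{Tightness for a fixed number of size classes}

This section proves Theorem~\ref{thm:tight}. We round a fractional allocation in $O(\log n)$ rounds. The rounding errors are repaired by using two arbitrary items of a class in place of one specific item.

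\medskip
\begin{proof}
Let the classes be $M_1,\ldots,M_\lambda$. Put
$$L=\lceil\log_{4/3}(2n^2)\rceil,\qquad Q=8\lambda L,\qquad k=4(\lambda Q+4\lambda+4),\qquad d=n+k.$$
Then $k=O(\lambda^2\log n)$, and $Q\le k\le n$ for large $n$. We give every agent $i$ at least $MMS_i(d)$.

We may assume that all these shares are positive. (If some are zero and some are not, replace the valuation of each agent with share zero by that of an agent with a positive share.) Scale all shares to~1, and reduce every item value above~1 to~1. This preserves the size classes. By Proposition~\ref{pro:order}, we may assume that all agents order the items of each class in the same way. For every agent, fix a partition into $d$ bundles of value at least~1. Give weight $\frac1d$ to each of the $nd$ {\em options} $(i,B)$, where $B$ is a bundle in the partition of agent $i$.

{\em Trimming.} For each class $M_r$, select $Qd$ options with the largest values of $|B\cap M_r|$, and let $q_r$ be the smallest of these values. An option is {\em void} if it was selected for some class. Every other option {\em requests} the items of its bundle, and it makes at most $q_r$ requests in $M_r$. The {\em load} of a set of items is the total weight of the requests for them. Initially, every item has load at most~1, the void options have total weight at most $\lambda Q$, and
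\begin{equation}
\label{eq:load}
\mbox{load}(M_r)\le\frac nd|M_r|-Qq_r .
\end{equation}

{\em Rounding.} Suppose that $f\ge8(\lambda+1)$ options have weights strictly between 0 and~1. For each class with $q_r>0$, sort the requests of these options from the best item to the worst. Cut the list into blocks of $8\lambda q_r$ requests, where the last block may be shorter. Consider the polytope of new weights in $[0,1]$ for these $f$ options that preserve the total weight of every agent, of every block, and of the void options.

At most $f/2$ agents are involved, and every class has at most $\frac{f}{8\lambda}+1$ blocks. So there are at most $\frac58f+\lambda+1\le\frac34f$ equations. Move to a vertex of the polytope. It has at most $\frac34f$ fractional weights. The load of $M_r$ is unchanged. For every $t$, the load of the best $t$ items of $M_r$ grows by at most $8\lambda q_r$, because their requests consist of whole blocks and at most one partial block.

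After at most $L$ rounds, fewer than $8(\lambda+1)$ fractional weights remain. Keep only the options that have weight~1 and are not void. All but at most $\lambda Q+4(\lambda+1)=k/4$ agents have such an option.

{\em Serving these agents.} The number of kept requests in $M_r$ is at most the right hand side of~(\ref{eq:load}). For every $t$, at most $t+Qq_r$ of them are for the best $t$ items. Sort the requests, and set aside the first $Qq_r$ (or all of them, if there are fewer). Answer the $t$th remaining request with the $t$th best item, which is at least as good as the item requested. Answer each request that was set aside with two unused items of $M_r$. These are worth at least as much as the item requested, because $M_r$ is a size class. By~(\ref{eq:load}), all of this uses at most $\frac nd|M_r|$ items.

{\em Serving the other agents.} At least a $\frac kd$ fraction of the items of every class is left. So every agent $i$ values the remaining items at least at $\frac{k}{2d}v_i(M)\ge\frac k2$. Add these items to a bag one at a time, until some unserved agent values the bag at least at~1. Give it to her, and repeat. Every bag is worth less than~2 to every agent who is still unserved, so the items suffice for $k/4$ agents.
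\end{proof}

\section{Extension to chores}
\label{sec:chores}

For chores, every item must be allocated, and $MMS_i(d)$ is the minimum, over partitions into $d$ bundles, of the largest cost of a bundle. The valuations of Section~\ref{sec:values} cannot simply be read as costs, since one agent without a frame could then take all parts and all coins. We therefore give parts a cost comparable to that of frames, and we move the coin features ahead of $\phi_4$ and $\phi_5$. We now prove Theorem~\ref{thm:chores}.

\medskip
\begin{proof}
Let $k=\lfloor c\log n\rfloor$ for a small constant $c>0$, and let $d=n-k$. Use the items and features of Section~\ref{sec:main}, and divide the agents among the types as evenly as possible. For large $n$ we have $k\le\tau$, so every type has at most $\frac d\tau+2$ agents. Define
\begin{align*}
\mu&=2000\phi_1+100\phi_2+\phi_3,\\
\psi_a&=\phi_6+K^{-1}\phi_7+K^{-2}\phi_8+K^{-3}\phi_9-K^{-4}\phi_{10}-K^{-5}\phi_4-K^{-6}\phi_5 .
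\end{align*}
The cost function of type $a$ is $\mu+\varepsilon\psi_a$, where $\varepsilon=\gamma\theta^{6h+6}/(2\Gamma+2)$. For every bundle $S$ we have $|\psi_a(S)-\phi_6(S)|\le\frac1{10}$. So every frame costs more than 1000, every part costs more than 99, and every coin has positive cost. By Proposition~\ref{pro:standard}, the 1-out-of-$d$ share of every type is 2000.

Suppose that some allocation gives every agent a cost of at most 2000. Then every bundle has at most one frame and at most 20 parts, and exactly $k$ bundles have no frame. Let $\sigma(S)=2000-\mu(S)$. These numbers sum to $2000k$ over the $n$ bundles. A bundle $S$ held by type $a$ satisfies
\begin{equation}
\label{eq:slack}
\sigma(S)\ge\varepsilon\psi_a(S)\ge-\varepsilon(\Gamma+1)=-\tfrac12\gamma\theta^{6h+6}.
\end{equation}

{\em Roles.} Matching bundles have $\sigma=0$. Consider a bundle with a frame of level $j$ that does not match. If $\phi_2\ne0$ then $|\sigma|\ge91$, and otherwise $|\sigma|\ge\gamma\theta^{6j+6}$ by Lemma~\ref{lem:features}(1). In both cases~(\ref{eq:slack}) gives $\sigma\ge\gamma\theta^{6j+6}$. Bundles without a frame have $\sigma\ge-1$. Hence only $O(k2^{j/2})$ frames of level $j$ are in bundles that do not match.

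{\em Levels below $h$.} A matching bundle has $\psi_a\le0$. By the choice of $K$, its vector
\begin{equation}
\label{eq:vector}
(-\phi_6,\ -\phi_7,\ -\phi_8,\ -\phi_9,\ \phi_{10},\ \phi_4,\ \phi_5)
\end{equation}
is lexicographically nonnegative. In particular, it has no more coins than its recipe specifies, and so it has at most $\Gamma+10$ items. If its level is below $h$, it has neither coins nor keys. The first five entries of~(\ref{eq:vector}) then vanish, and the bundle is proper by Lemma~\ref{lem:features}(2). Thus $e_j=O(k2^{j/2})$ for $j<h$.

{\em Coins.} By~(\ref{eq:slack}), every bundle $S$ has at most $\sigma(S)/\varepsilon+\Gamma+1$ coins. So the number of items outside matching bundles is $O(k/\varepsilon+k\Gamma2^{h/2})=O(k\tau^22^{h/2})$.

Start with the family of matching bundles, and for $i=6,7,8,9$ in turn, discard those with $\phi_i\ne0$. At the start of step $i$, the feature $\phi_i$ is a nonpositive integer on every bundle of the family, by~(\ref{eq:vector}). Also $\phi_i(M)=0$, and $|\phi_i(e)|\le\Gamma\tau^2$ for every item $e$. So if $r$ items are outside the family, at most $\Gamma\tau^2r$ bundles are discarded. This multiplies $r$ by at most $1+(\Gamma+10)\Gamma\tau^2=O(\tau^6)$. After the four steps, $O(k\tau^{26}2^{h/2})=O(k2^h)$ items are outside the family.

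Every remaining bundle has $\phi_6=\cdots=\phi_9=0$ and $\phi_{10}\ge0$. It is also proper. This needs checking only for gear $h$. There $\phi_{10}\le0$, so $\phi_{10}=0$, and Lemma~\ref{lem:features}(2) applies by~(\ref{eq:vector}). By Lemma~\ref{lem:features}(3), all remaining bundles are perfect, and so $e_h=O(k2^h)$.

It follows that $E=O(k)$, and Lemma~\ref{lem:count} gives $\ell\le O(k)+34$. As $\ell=\Theta(\log n)$, this is a contradiction when $c$ is small and $n$ is large.
\end{proof}

\section{Discussion}

Theorem~\ref{thm:main} and the upper bound of~\cite{FG26a} give $\Omega(\log n)\le Short(n)\le O(\log^2n)$. The exact order remains open. By Theorem~\ref{thm:tight}, a larger lower bound would require a number of size classes that grows with $n$.

In the standard partitions, all bundles other than purses have at most ten items. It is the coins that make the number of items superlinear. We do not know whether a logarithmic lower bound holds with $O(n)$ items.

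We made no attempt to optimize constants, and our instances are very large. It would be interesting to find the smallest number of agents for which a 1-out-of-$(n+1)$ MMS allocation can fail to exist.

\end{document}
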